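\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\piinv}{\pi^{-1}}
\newcommand{\stage}[2]{\medskip\noindent\textbf{Stage #1.} \emph{#2}}

\begin{document}
\title{Class Degree, Logarithmic Distortion\\ and Relative Equilibrium States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a factor code from a shift of finite type $X$ onto a sofic shift $Y$, and let $\nu$ be a fully supported ergodic measure on $Y$. The class degree of $\pi$ is known to bound the number of ergodic relative equilibrium states over $\nu$ of a function whose ergodic sums have bounded distortion. We show that the bound still holds when the distortion on blocks of length $n$ is as large as $\log n+O(1)$, and that it can fail at $(1+\varepsilon)\log n$. The bound holds even if each state is counted as many times as its relative Pinsker factor has points over a typical point of $Y$. For bounded distortion, and in particular for measures of relative maximal entropy, each ergodic state is the product of this finite extension of $\nu$ with a Bernoulli shift. It follows that on a mixing $X$ the measure of relative maximal entropy over a fully supported Markov measure is Bernoulli, which answers a question of Yoo.
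\end{abstract}

\section{Introduction}

A mixing shift of finite type carries just one measure of maximal entropy \cite{parry}. Bowen \cite{bowen} showed that a continuous function $f$ on such a shift has just one equilibrium state, provided that the \textsf{distortions}
\[
V_n(f)=\sup\big\{|S_nf(x)-S_nf(x')|\colon x_{[0,n)}=x'_{[0,n)}\big\}
\]
of its ergodic sums are bounded. We study the relative problem. Here a factor code $\pi$ from a shift of finite type $X$ onto a sofic shift $Y$ and an ergodic measure $\nu$ on $Y$ are fixed, and $h(\mu)+\int f\,d\mu$ is maximized over the invariant measures $\mu$ that project to $\nu$. The maximizers are the \textsf{relative equilibrium states} or, when $f=0$, the measures of relative maximal entropy. They arise in the theory of relative pressure and compensation functions \cite{lw,wal} and in the dimension theory of expanding maps \cite{gp}.

In the relative problem uniqueness can fail even for $f=0$. Petersen, Quas and Shin \cite{pqs} proved that there are finitely many ergodic measures of relative maximal entropy. Allahbakhshi and Quas \cite{aq} bounded their number by the number $|\C(\nu)|$ of transition classes over a typical point, which is the class degree $c_\pi$ when $\nu$ is fully supported. They conjectured that the class degree bound extends to functions of bounded distortion. Yoo \cite{yoo1} proved this for summable variation, and Allahbakhshi, Antonioli and Yoo \cite{aay} settled the conjecture. Yoo \cite{yoo2} also used joinings to attach multiplicities to the measures being counted. For H\"older $f$, Antonioli, Hong and Quas \cite{ahq} identified the total multiplicity with the dimension of a leading Oseledets space. For countable-state shifts see \cite{cf}.

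These results leave two matters undecided. First, all of them require bounded distortion. In the absolute case Pavlov \cite{pavlov} obtained uniqueness for sublogarithmic distortion, while examples of Hofbauer \cite{hof} show that a large multiple of $\log n$ is too much. Berbee \cite{berbee} has a uniqueness criterion for Gibbs measures in the same borderline regime, phrased through the variations of the potential instead of those of its ergodic sums. Second, the results count the states without identifying them as dynamical systems. For instance, Yoo \cite{yoo3} proved that a fully supported Markov measure has a unique lift of relative maximal entropy when $X$ is irreducible, and asked whether that lift is Bernoulli.

We determine, to leading order, the growth of the distortion at which the class degree bound breaks down. Our main result, Theorem~\ref{thm:main}, states that
\[
V_n(f)\le \log n+O(1)\qquad\Longrightarrow\qquad \sum_\mu k(\mu)\le|\C(\nu)|.
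\]
The sum runs over the ergodic relative equilibrium states, and $k(\mu)\ge1$ is the number of points in a typical fibre of the Pinsker factor of $\mu$ relative to $Y$. In particular these fibres are finite. The same conclusion holds if $\liminf_n\max_{j\le n}V_j(f)/\log n<1$, so for mixing shifts of finite type the theorem also extends Pavlov's range. The coefficient of $\log n$ cannot be raised. Indeed, with distortion $\log n+(1+\varepsilon)\log\log n+O(1)$ a code of class degree one can have arbitrarily many ergodic relative equilibrium states (Proposition~\ref{prop:sharp}).

For bounded distortion we then show that each ergodic state $\mu$ is isomorphic over $Y$ to the product of a $k(\mu)$-point extension of $\nu$ and a Bernoulli shift (Theorem~\ref{thm:bern}). This adds to the theorem of \cite{aq} already for $f=0$. It gives a positive answer to Yoo's question whenever $X$ is mixing, a condition which cannot be dropped (Corollary~\ref{cor:markov}).

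The proof of the bound splices together typical points of two different states, as in \cite{pqs}. From \cite{yoo1,aay} we take the use of two complementary spliced points, the extension that drives the switches, and the idea of telling the two states apart on long blocks. The new ingredient is that \emph{either} spliced point by itself reveals the exact positions of the switches, up to a bounded amount of entropy per switch. Switches about $n$ apart therefore gain $\log n-O(1)$ in entropy and lose at most about $V_n(f)$ in the integral of $f$. This is the balance in the heuristic argument of Thouless \cite{thouless} for one-dimensional Ising models. At the critical rate we win by spreading the gaps between switches over many scales.

\section{Background}

Shift spaces are two-sided, $T$ denotes the shift, and logarithms are natural. As in \cite{aq}, a \textsf{factor triple} $(X,Y,\pi)$ consists of a shift of finite type (SFT) $X$ and a factor code $\pi$ from $X$ onto $Y$. We write $\A$ for the alphabet of $X$, $x_I$ for the restriction of $x$ to $I\subseteq\Z$, and $x_{<t}$ for $x_{(-\infty,t)}$. We fix a factor triple, an ergodic measure $\nu$ on $Y$ and a continuous $f\colon X\to\mathbb R$ with supremum norm $\|f\|$. Put $S_nf=\sum_{0\le j<n}f\circ T^j$ and
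\[
P=\max\Big\{h(\mu)-h(\nu)+\int f\,d\mu\colon \mu\text{ invariant},\ \pi\mu=\nu\Big\}.
\]

\begin{defn}
The function $f$ has \textsf{bounded distortion} if $\sup_nV_n(f)<\infty$. It has \textsf{mild distortion} if there is a nondecreasing concave function $v\colon[0,\infty)\to[0,\infty)$ such that $V_n(f)\le v(n)$ for all $n\ge1$ and
\begin{equation}\label{eq:mild}
\lim_{w\to\infty}\ \limsup_{s\to\infty}\int_s^{ws}e^{-v(t)}\,dt=\infty .
\end{equation}
\end{defn}

\begin{lem}\label{lem:mild}
Each of the following conditions implies mild distortion.
\begin{enumerate}[(a)]
\item $V_n(f)\le\log n+O(1)$.
\item $\liminf_n\max_{j\le n}V_j(f)/\log n<1$.
\end{enumerate}
Moreover, mild and bounded distortion are both preserved by conjugacy.
\end{lem}

\begin{proof}
For (a) take $v(t)=\log(1+t)+C$. The upper limit in \eqref{eq:mild} is then $e^{-C}\log w$.

For (b) choose $\gamma\in(0,1)$ and $n_i\to\infty$ with $V_j(f)\le\gamma\log n_i$ for all $j\le n_i$. Since $V_n(f)$ is subadditive in $n$, it is bounded by $v(n)$, where $v(t)=\inf_i(1+t/n_i)\gamma\log n_i$. This function is concave and nondecreasing. With $s=n_i/\log n_i$ we get $\int_s^{2s}e^{-v}\ge e^{-2}n_i^{1-\gamma}/\log n_i\to\infty$.

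Finally, if $\phi$ is a sliding block code of radius $j$ into $X$ and $v$ is a nondecreasing bound for the distortions of $f$, then $V_n(f\circ\phi)\le v(n)+4j\|f\|$.
\end{proof}

For $x,x'\in\piinv(y)$ write $x\to x'$ if, for every $n$, some point of $\piinv(y)$ agrees with $x$ on $(-\infty,n]$ and with $x'$ on all sufficiently large coordinates. Write $x\sim x'$ if $x\to x'$ and $x'\to x$. The classes of $\sim$ are the \textsf{transition classes} over $y$, and the \textsf{class degree} $c_\pi$ is their minimal number as $y$ varies.

\begin{thm}[{\cite[Theorem 4.22 and Corollary 4.23]{aq}}]\label{thm:classes}
The number of transition classes over $y$ equals a finite constant $|\C(\nu)|$ for $\nu$-almost every $y$. If $\nu$ is fully supported then $|\C(\nu)|=c_\pi$.
\end{thm}

Irreducibility of $Y$ is not needed for the first assertion (see \cite{yoo1}) and is automatic in the second. Transition classes are respected by conjugacy. After recoding $X$ we may therefore assume that $X$ is a 1-step SFT and that $\pi$ is a 1-block code.

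For a finite-valued stationary process $U$ and an invariant $\sigma$-algebra $\mathcal F$, let
\[
h(U|\mathcal F)=H(U_0|U_{<0},\mathcal F)=\lim_n\tfrac1nH(U_{[0,n)}|\mathcal F).
\]
A process or system placed after the bar stands for the $\sigma$-algebra it generates. We use freely the addition formula $h(U,U'|\mathcal F)=h(U|\mathcal F)+h(U'|U,\mathcal F)$, the formulas of Kac and Abramov, and the fact that entropy is the average of the entropies of the ergodic components; see \cite{glasner}.

Let $\mu$ be ergodic with $\pi\mu=\nu$, and let $\Y$ be the $\sigma$-algebra generated by $\pi$. The \textsf{relative Pinsker factor} of $\mu$ is the invariant $\sigma$-algebra
\[
\ZZ=\bigcap_{n\ge0}\big(\Y\vee\sigma(x_{<-n})\big)\pmod\mu .
\]
Directly from the definition,
\begin{equation}\label{eq:tail}
\ZZ\vee\sigma(x_{<-n})\downarrow\ZZ\qquad\text{and}\qquad h(x|\ZZ)=h(x|\Y)=h(\mu)-h(\nu).
\end{equation}
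Realize $\ZZ$ as a system $(Z,\kappa,\theta)$ with factor map $\chi\colon X\to Z$, and disintegrate $\mu=\int\mu_z\,d\kappa(z)$, so that $T\mu_z=\mu_{\theta z}$. The system $Z$ is an ergodic extension of $(Y,\nu)$. By Rokhlin's skew product theorem, the conditional measures of $\kappa$ over $Y$ are either almost all uniform on $k$ points, for a fixed $k$, or almost all nonatomic. We put $k(\mu)=k$ in the first case and $k(\mu)=\infty$ in the second.

\section{Splicing and Turning Points}

To control $k(\mu)$ we need to work over extensions of $\nu$ as well as over $\nu$ itself.

\begin{defn}
A \textsf{base} is an invertible ergodic system $(\Omega,\PP,\theta)$ of finite entropy on a standard probability space, together with a factor map $\eta$ onto $(Y,\nu)$. A \textsf{lift} is a $(\theta\times T)$-invariant probability measure $m$ on $\Omega\times X$ with first marginal $\PP$ such that $\pi(x)=\eta(\omega)$ almost surely. It is \textsf{optimal} if $h(x|\Omega)+\int f(x)\,dm=P$.
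\end{defn}

Since $h(x|\Omega)\le h(x|\Y)$, every lift satisfies
\begin{equation}\label{eq:leP}
h(x|\Omega)+\int f(x)\,dm\le P .
\end{equation}
Hence almost every ergodic component of an optimal lift is an optimal lift. When $\Omega=Y$ the optimal lifts are just the relative equilibrium states.

Let $g\colon\Omega\times X\to\mathbb R$ be measurable with $|g|\le G$. The \textsf{walk} of $(\omega,x)$ is the function $W=W^x\colon\Z\to\mathbb R$ with $W(0)=0$ and $W(t+1)-W(t)=g(\theta^t\omega,T^tx)$.

\begin{defn}
Let $M\ge1$ be an integer. A time $t$ is an \textsf{$M$-peak} of $W$ if it is the leftmost point at which $W$ attains its maximum over $[t-M,t+M]$. It is an \textsf{$M$-trough} if it is an $M$-peak of $-W$. Both are called \textsf{$M$-turning points}.
\end{defn}

Two distinct $M$-peaks are more than $M$ apart, and so are two distinct $M$-troughs. A walk with a drift has far fewer turning points than this spacing allows.

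\begin{lem}\label{lem:rare}
If $m$ is an ergodic lift with $\int g\,dm=\pm1$, then
\[
M\cdot m(0\text{ is an $M$-turning point})\to0\qquad\text{as }M\to\infty .
\]
\end{lem}

\begin{proof}
Replacing $g$ by $-g$ if necessary, assume that the integral is $1$. Let $j$ be an integer with $0\le j\le M/(4G)$. If $-j$ is a peak, or if $M-j$ is a trough, then $W(M-j)\le W(-j)$, and hence $W(M)\le2Gj\le M/2$. The events ``$-j$ is a peak'' are pairwise disjoint, and so are the events ``$M-j$ is a trough''. There are at least $M/(4G)$ values of $j$. By invariance, the quantity in the statement is at most $8G\,m(W(M)\le M/2)$, which tends to $0$ by the ergodic theorem.
\end{proof}

The next theorem extends \cite[Theorem 1]{pqs} and its versions for transition classes in \cite{aq,aay}.

\begin{thm}\label{thm:orth}
Let $f$ have mild distortion, and let $m_1\neq m_2$ be ergodic optimal lifts over a base $\Omega$. Then their relatively independent joining over $\Omega$ gives measure zero to $\{(\omega,x^1,x^2)\colon x^1\sim x^2\}$.
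\end{thm}

\begin{proof}
Suppose that this invariant set has positive measure. We construct two lifts, at least one of which violates \eqref{eq:leP}. The construction has five stages.

\stage{1}{The set of possible switches.}
The relatively independent joining satisfies
\begin{equation}\label{eq:add}
h(x^1,x^2|\Omega)=h(x^1|\Omega)+h(x^2|\Omega).
\end{equation}
Almost every ergodic component has marginals $m_1,m_2$. It therefore satisfies \eqref{eq:add} with $\le$, and so, by averaging, with equality. Fix such a component $\lambda$ for which $x^1\sim x^2$ almost surely. Write $e=(\omega,x^1,x^2)$, $y=\eta(\omega)$ and $R=\theta\times T\times T$, and let $\mathcal E$ be the $\sigma$-algebra generated by $e$.

The measures $m_1$ and $m_2$ differ on the product of a measurable subset of $\Omega$ with a cylinder. Rescaling its indicator gives a function $g$ with $|g|\le G$, depending only on $\omega$ and $x_{[-\ell,\ell]}$, such that $\int g\,dm_1=1$ and $\int g\,dm_2=-1$. For positive integers $L,K$ let $A$ be the set of $e$ with the following two properties.
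\begin{enumerate}[({A}1)]
\item Among the $X$-blocks projecting to $y_{[0,L]}$, there is one from $x^1_0$ to $x^2_L$ and there is one from $x^2_0$ to $x^1_L$.
\item $|W^{x^1}(t)-t|\le|t|/2+K$ and $|W^{x^2}(t)+t|\le|t|/2+K$ for all $t\in\Z$.
\end{enumerate}
For almost every $e$, (A1) holds for all large $L$ because $x^1\sim x^2$, and (A2) holds for all large $K$ by the ergodic theorem. Fix $L$ and $K$ with $a=\lambda(A)>0$, and put
\[
D=\lceil 2K+4G(L+\ell)\rceil\ \ge\ L+\ell .
\]

\stage{2}{The spliced points.}
Let $\delta_M$ be the sum of the $m_1$- and $m_2$-probabilities that $0$ is an $M$-turning point. Let $w\ge2$ and $M$ be integers with
\begin{equation}\label{eq:M}
M\ge D,\qquad M\delta_M\le a/(6w).
\end{equation}
By Lemma~\ref{lem:rare}, for each $w$ this holds for all large $M$. We choose $w$ and $M$ at the end, and the constants $C_1,C_2,C_3$ below do not depend on them. With $v$ as in \eqref{eq:mild}, define a probability vector $p$ by
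\[
p_n=\frac{e^{-v(n/a)}}{Q}\quad(3M\le n\le6wM),\qquad Q=\sum_{n=3M}^{6wM}e^{-v(n/a)},
\]
and let $\bar n=\sum np_n$. Let $\rho$ be the law of the stationary process $\beta\in\{1,2\}^\Z$ made of alternating runs of $1$'s and $2$'s whose lengths are independent with law $p$. Then $\rho(\beta_{-1}\ne\beta_0)=1/\bar n$, and $h(\rho)=H(p)/\bar n$ by Abramov's formula.

We advance $\beta$ by one step at each visit to $A$, as in the jump extension of \cite{yoo1}. That is, we work with the invertible map
\[
\hat R(e,\beta)=\big(Re,\,T^{1_A(Re)}\beta\big),
\]
which preserves $\lambda\times\rho$. Probabilities, expectations and entropies now refer to this system. Let $\tau_0=\beta_0$ and $\tau_t=\tau_0\circ\hat R^t$. Call $t$ a \textsf{switch} if $\tau_{t-1}\ne\tau_t$. Time $0$ is a switch exactly when $e\in A$ and $\beta_{-1}\neq\beta_0$. So switches are at least $3M$ apart, they occur infinitely often in both directions, and their rate is
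\begin{equation}\label{eq:r}
r=a/\bar n\ \ge\ a/(6wM)\ \ge\ \delta_M .
\end{equation}
Given $e$, knowing $\tau_{<0}$ amounts to knowing $\beta_{<0}$ if $e\in A$, and $\beta_{\le0}$ otherwise. Hence
\begin{equation}\label{eq:htau}
h(\tau|\mathcal E)=a\,h(\rho)=rH(p).
\end{equation}

If $t$ is a switch, call $[t,t+L]$ a \textsf{window}. The windows are disjoint. Outside them put
\[
u^1_t=x^{\tau_t}_t,\qquad u^2_t=x^{3-\tau_t}_t .
\]
On each window, fill in $u^1$ and $u^2$ with the lexicographically first blocks from (A1) that lead from the point being left to the point being joined. Since $X$ is 1-step, $u^1,u^2\in\piinv(y)$. The construction commutes with the shift, so the law of $(\omega,u^i)$ is a lift for $i=1,2$.

\stage{3}{Recovering the switches.}
We claim that
\begin{equation}\label{eq:decode}
h(\tau|u^i,\Omega)\le C_1r\quad(i=1,2),\qquad\text{where }C_1=9\log(4D+3).
\end{equation}
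Write $u=u^i$. Turning points will mean $M$-turning points of $W^u$.

First, every switch lies within $D$ of a turning point. Suppose that at time $0$ the point $u$ switches from $x^1$ to $x^2$. Then $u$ agrees with $x^1$ on $[-3M+L,0]$ and with $x^2$ on $[L,3M]$. Since $M\ge L+\ell$, at most $L+\ell$ increments of $W^u$ on $[0,2M]$ differ from those of $W^{x^2}$, and at most $\ell$ increments on $[-2M,0]$ differ from those of $W^{x^1}$. By (A2),
\[
W^u(t)\le-|t|/2+K+2G(L+\ell)\le(D-|t|)/2\qquad(|t|\le2M).
\]
As $W^u(0)=0$, the leftmost maximum of $W^u$ on $[-2M,2M]$ lies in $[-D,D]$. It is an $M$-peak because $D\le M$. In the same way a switch from $x^2$ to $x^1$ produces an $M$-trough.

Second, $0$ is a turning point with probability at most $9r$. Within distance $2M$ of any switch there are at most four peaks and four troughs. So the probability that $0$ is a turning point and some switch lies in $[-2M,2M]$ is at most $8r$. If no switch lies in $[-2M,2M]$, then $u$ agrees with $x^1$ or with $x^2$ on $[-M-\ell,M+\ell]$. In that case $0$ can be a turning point only if it is one for $W^{x^1}$ or $W^{x^2}$. This has probability at most $\delta_M\le r$.

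Now define a stationary process $\xi$. If $t$ is a turning point and there is a switch $t'$ with $|t'-t|\le D$ (necessarily unique), put $\xi_t=(t'-t,\tau_{t'})$. Otherwise put $\xi_t=*$. By the first observation $\xi$ determines $\tau$. The pair $(\omega,u)$ determines whether $0$ is a turning point. If it is not then $\xi_0=*$, and if it is then $\xi_0$ has at most $4D+3$ possible values. Therefore
\[
h(\tau|u,\Omega)\le H(\xi_0|u,\Omega)\le9r\log(4D+3),
\]
which is \eqref{eq:decode}.

\stage{4}{The gain in entropy.}
Expanding $h(u^i,\tau|\Omega)$ in two ways and using \eqref{eq:decode} gives
\begin{equation}\label{eq:e1}
h(u^i|\Omega)\ge h(\tau|\Omega)+h(u^i|\tau,\Omega)-C_1r\qquad(i=1,2).
\end{equation}
The pair $(x^1,x^2)$ is determined by $u^1$, $u^2$, $\tau$ and its own symbols in the windows. The windows are determined by $\tau$ and have density $(L+1)r$. So, with $C_2=(L+1)\log|\A|$,
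\begin{equation}\label{eq:e2}
h(u^1|\tau,\Omega)+h(u^2|\tau,\Omega)\ge h(x^1,x^2|\tau,\Omega)-2C_2r .
\end{equation}
We also have
\[
h(\tau|\Omega)+h(x^1,x^2|\tau,\Omega)=h(x^1,x^2|\Omega)+h(\tau|\mathcal E)
\quad\text{and}\quad h(\tau|\Omega)\ge h(\tau|\mathcal E).
\]
Add the two inequalities \eqref{eq:e1}, and apply \eqref{eq:e2}, these two relations, \eqref{eq:add} and \eqref{eq:htau}. The result is
\begin{equation}\label{eq:gain}
h(u^1|\Omega)+h(u^2|\Omega)\ge h(x^1|\Omega)+h(x^2|\Omega)+2r\big(H(p)-C_1-C_2\big).
\end{equation}

\stage{5}{The loss in the integral.}
Condition on a switch at $0$, and let $J$ be the next switch. Then $e$ has law $\lambda(\cdot|A)$, the run of $\beta$ beginning at $0$ has an independent length $N$ with law $p$, and $J$ is the $N$th return time of $e$ to $A$. By Kac's formula the conditional mean of $J$ given $N=n$ is $n/a$. Since $v$ is concave, the conditional mean of $v(J)$ is at most $\sum p_nv(n/a)$.

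The points $u^1$ and $x^{\tau_0}$ agree on $[L,J)$. So, with $C_3=2L\|f\|$,
\[
S_Jf(u^1)-S_Jf(x^{\tau_0})\ge-C_3-V_{J-L}(f)\ge-C_3-v(J),
\]
and the same holds for $u^2$ and $x^{3-\tau_0}$. Almost every orbit is partitioned into the stretches between consecutive switches, and $f(x^{\tau_0})+f(x^{3-\tau_0})=f(x^1)+f(x^2)$. Summing over a stretch and integrating over the event that $0$ is a switch, we obtain
\begin{equation}\label{eq:loss}
\E f(u^1)+\E f(u^2)\ge\E f(x^1)+\E f(x^2)-2r\Big(C_3+\sum p_nv(n/a)\Big).
\end{equation}

By the choice of $p$ we have $H(p)-\sum p_nv(n/a)=\log Q$. Add \eqref{eq:gain} and \eqref{eq:loss}, using \eqref{eq:leP} on the left and the optimality of $m_1,m_2$ on the right. With $C=C_1+C_2+C_3$ this gives $2P\ge2P+2r(\log Q-C)$. Thus $Q\le e^C$ whenever $w$ and $M$ satisfy \eqref{eq:M}.

On the other hand, by \eqref{eq:mild} there is an integer $w\ge2$ such that $a\int_s^{ws}e^{-v}>e^C$ for arbitrarily large $s$. For such an $s$ let $M=\lfloor as/3\rfloor$. If $s$ is large enough then \eqref{eq:M} holds and $3M/a\le s\le6M/a$. Since $v$ is nondecreasing,
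\[
Q\ge\int_{3M}^{6wM}e^{-v(t/a)}\,dt\ge a\int_s^{ws}e^{-v(t)}\,dt>e^C,
\]
a contradiction.
\end{proof}

\section{Counting ergodic relative equilibrium states}

We now state the main theorem. Discarding the weights $k(\mu)$ and taking $f=0$, or $f$ of bounded distortion, recovers the bounds of \cite{aq} and \cite{aay}.

\begin{thm}\label{thm:main}
Let $(X,Y,\pi)$ be a factor triple and $\nu$ an ergodic measure on $Y$. Let $f\in C(X)$ have mild distortion, as is the case when $V_n(f)\le\log n+O(1)$. Then
\[
\sum_\mu k(\mu)\le|\C(\nu)|,
\]
where $\mu$ runs over the ergodic relative equilibrium states of $f$ over $\nu$. In particular, if $\nu$ is fully supported then there are at most $c_\pi$ such states, and the relative Pinsker factor of each is an extension of $\nu$ with at most $c_\pi$ points in a fibre.
\end{thm}

We first prove the unweighted bound over an arbitrary base, by the pigeonhole argument of \cite{pqs,aq}.

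\begin{prop}\label{prop:base}
If $f$ has mild distortion, then over any base there are at most $|\C(\nu)|$ ergodic optimal lifts.
\end{prop}

\begin{proof}
Let $c=|\C(\nu)|$ and suppose that there are $c+1$ of them. Under their relatively independent joining over $\Omega$, the points $x^0,\dots,x^c$ almost surely lie in one fibre of $\pi$, and by Theorem~\ref{thm:classes} this fibre has $c$ transition classes. So for some $i\ne j$ the event $x^i\sim x^j$ has positive probability. This contradicts Theorem~\ref{thm:orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the sum exceeds $c=|\C(\nu)|$. Then there is a list $\mu^0,\dots,\mu^c$ of ergodic relative equilibrium states in which each $\mu$ appears at most $k(\mu)$ times. Let $\chi_j\colon X\to Z_j$ be the relative Pinsker factor of $\mu^j$, using the same model for repeated entries.

Consider the relatively independent joining of $Z_0,\dots,Z_c$ over $Y$. By the definition of $k(\mu)$, it gives positive measure to the invariant set
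\[
\{(z_0,\dots,z_c)\colon z_i\ne z_j\text{ whenever }i\neq j\text{ and }\mu^i=\mu^j\}.
\]
Choose an ergodic component $\PP$ which is carried by this set and is still a joining of the $Z_j$ over $Y$. This defines a base $\Omega$. For $0\le j\le c$ put
\[
m_j=\int\delta_\omega\times\mu^j_{z_j}\,d\PP(\omega),\qquad\omega=(z_0,\dots,z_c).
\]
This is a lift with second marginal $\mu^j$. The conditional law of $x$ given $\omega$ depends only on $z_j$, so \eqref{eq:tail} gives $h(x|\Omega)=h(\mu^j)-h(\nu)$. Thus $m_j$ is optimal.

The lifts $m_j$ are mutually singular. If $\mu^i\ne\mu^j$, their second marginals are singular. If $\mu^i=\mu^j$ and $i\ne j$, they are carried by the sets $\{\chi_j(x)=z_i\}$ and $\{\chi_j(x)=z_j\}$, while $z_i\neq z_j$ almost surely. Passing to ergodic components, we find $c+1$ distinct ergodic optimal lifts. This contradicts Proposition~\ref{prop:base}.
\end{proof}

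The next result shows that the hypothesis on $f$ is close to necessary. The function in the proof is a symmetric form of Hofbauer's \cite{hof}.

\begin{prop}\label{prop:sharp}
Let $v\colon[0,\infty)\to[0,\infty)$ be nondecreasing and concave, with $v(t)/t\to0$ and $\int_0^\infty e^{-v}<\infty$. Let $Y$ be an irreducible SFT and $q\ge2$. Then there are a factor triple $(X,Y,\pi)$ with $c_\pi=1$ and a function $f\in C(X)$ with $V_n(f)\le v(n)+O(1)$ that has at least $q$ ergodic relative equilibrium states over every ergodic measure on $Y$.

In particular, this applies to $v(t)=\log(t+3)+(1+\varepsilon)\log\log(t+3)$ for every $\varepsilon>0$.
\end{prop}

\begin{proof}
Put $b_n=v(n)-v(n-1)$ for $n\ge2$, so that $b_n\downarrow0$. Choose $b_1\ge b_2$ so large that the sums $B_n=b_1+\dots+b_n=v(n)-v(1)+b_1$ satisfy $(q-1)\sum_ne^{-B_n}\le1$. On $\Sigma=\{1,\dots,q\}^\Z$ define $f_0(s)=-b_n$ if $s_0=\dots=s_{n-1}\ne s_n$, and $f_0(s)=0$ if $s$ is constant on $[0,\infty)$. This function is continuous.

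Consider a block of length $N$ whose successive runs have lengths $n_1,\dots,n_j$. On its cylinder, $S_Nf_0$ is the sum of $-(B_{n_1}+\dots+B_{n_{j-1}})$ and a contribution from the last run. Since $b_n$ is nonincreasing, that contribution lies in $[-B_{n_j},0]$. Hence $V_N(f_0)\le B_N$. Summing over the blocks of length $N$, we also get
\[
\sum\exp(\max S_Nf_0)\le\sum_{j=1}^Nq\Big((q-1)\sum_ne^{-B_n}\Big)^{j-1}\le qN .
\]
So $h(\mu')+\int f_0\,d\mu'\le0$ for every invariant measure $\mu'$ on $\Sigma$.

Let $X=Y\times\Sigma$, let $\pi$ be the projection, and let $f(y,s)=f_0(s)$. Each fibre of $\pi$ is a single transition class. If $\mu$ has marginals $\nu$ and $\mu'$, then $h(\mu)-h(\nu)+\int f\,d\mu\le h(\mu')+\int f_0\,d\mu'\le0$. Equality holds for the products of $\nu$ with the point masses at the $q$ fixed points of $\Sigma$.
\end{proof}

\section{The Bernoulli property}

For bounded distortion, the finite extension found in Theorem~\ref{thm:main} splits off with a Bernoulli complement. We count the one-point system as a Bernoulli shift.

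\begin{thm}\label{thm:bern}
Let $(X,Y,\pi)$ be a factor triple, $\nu$ an ergodic measure on $Y$, and $f\in C(X)$ a function of bounded distortion. Let $\mu$ be an ergodic relative equilibrium state of $f$ over $\nu$, with relative Pinsker factor $Z$. Then $Z$ is a $k(\mu)$-point extension of $(Y,\nu)$ with $k(\mu)\le|\C(\nu)|$, and $(X,\mu,T)$ is isomorphic over $Z$ to the product of $Z$ with a Bernoulli shift of entropy $h(\mu)-h(\nu)$.
\end{thm}

We need two known results. Let $\Lambda_N(y)$ be the supremum of $\sum_{x\in F}e^{S_Nf(x)}$ over the sets $F\subseteq\piinv(y)$ whose points have pairwise distinct blocks on $[0,N)$. Let $\bar d_N$ be the transportation distance between laws on $\A^N$ for the normalized Hamming metric.

\begin{thm}[Relative variational principle \cite{lw,wal}]\label{thm:lw}
For $\nu$-almost every $y$, $\limsup_N\frac1N\log\Lambda_N(y)=P$.
\end{thm}

\begin{thm}[{\cite{th1,th2,kieffer}; see also \cite[Part II]{austin}}]\label{thm:vwb}
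Let $\mu$ be an ergodic measure on a shift space and let $Z$ be a factor of it, with $\sigma$-algebra $\ZZ$. Suppose that $\mu$ is relatively very weak Bernoulli over $Z$, that is,
\[
\int\bar d_N\big(\mathrm{law}(x_{[0,N)}\,|\,x_{<0},\ZZ),\ \mathrm{law}(x_{[0,N)}\,|\,\ZZ)\big)\,d\mu\to0 .
\]
Then $\mu$ is isomorphic over $Z$ to the product of $Z$ with a Bernoulli shift.
\end{thm}

We show that, given $z\in Z$, the past and the future share only a finite amount of information. The passage from this to the weak Bernoulli property is a relative form of an idea of Bradley \cite{bradley}.

Fix $\mu$ as in Theorem~\ref{thm:bern}, and write $y$ for the image of $z$ in $Y$. Entropy and mutual information under $\mu_z$ are denoted by $H_z$ and $I_z$. A block placed on an interval is \textsf{$z$-charged} if it has positive $\mu_z$-measure there. Such a block extends to a point of $\piinv(y)$.

\begin{lem}\label{lem:glue}
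There are $L\ge1$ and a set $A\subseteq Z$ with $\kappa(A)>0$ such that the following holds for $z\in A$. Any $z$-charged symbol at time $-L$ is joined to any $z$-charged symbol at time $L$ by an $X$-block projecting to $y_{[-L,L]}$.
\end{lem}

\begin{proof}
We first check that $\lambda=\int\mu_z\times\mu_z\,d\kappa$ is ergodic. For a function $\phi$ of finitely many coordinates, write $\bar\phi(z)=\int\phi\,d\mu_z$. If $\psi$ is another such function, then \eqref{eq:tail} and the reverse martingale theorem give
\[
\int\psi\cdot(\phi\circ T^{-n})\,d\mu_z-\bar\psi(z)\,\bar\phi(\theta^{-n}z)\to0\qquad\text{in }L^1(\kappa).
\]
So the $\lambda$-integral of $(\psi\otimes\psi')\cdot(\phi\otimes\phi')\circ(T\times T)^{-n}$ equals $\int\bar\psi\bar\psi'\cdot(\bar\phi\bar\phi')\circ\theta^{-n}\,d\kappa+o(1)$. As $\kappa$ is ergodic, the Ces\`aro averages converge to $\int\psi\otimes\psi'\,d\lambda\int\phi\otimes\phi'\,d\lambda$. Hence $\lambda$ is ergodic.

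Since $\lambda(x_0=x'_0)\ge1/|\A|$, almost every pair $(x,x')$ agrees at infinitely many positive and infinitely many negative times. Let $z$ be typical and let $b$ be a $z$-charged symbol at time $0$. By Fubini's theorem, $\mu_z$-almost every $x'$ agrees at some positive time with a point of $\piinv(y)$ that has $b$ at time $0$. For all large $L$, the symbol $b$ is then joined to $x'_L$ by a block over $y_{[0,L]}$.

Let $A_L^+$ be the set of $z$ such that, for every $z$-charged $b$ at time $0$, the set of $x'$ with $b$ joined to $x'_L$ has $\mu_z$-measure greater than $1/2$. We have shown that $\kappa(A_L^+)\to1$. Define $A_L^-$ in the same way with time reversed. For large $L$ the set $A=\theta^LA_L^+\cap\theta^{-L}A_L^-$ has positive measure. If $z\in A$ and $b,b'$ are $z$-charged at times $-L$ and $L$, then two sets of measure greater than $1/2$ must meet. So some $x'$ has $b$ joined to $x'_0$ and $x'_0$ joined to $b'$.
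\end{proof}

\begin{lem}\label{lem:info}
Put $i_t(z)=I_z(x_{<0};x_{[0,t)})$. Then $i_\infty(z)=\sup_ti_t(z)$ is finite for almost every $z$.
\end{lem}

\begin{proof}
Take $A$ and $L$ from Lemma~\ref{lem:glue}. Let $\kappa_A=\kappa(\cdot|A)$, let $\theta_A$ be the induced map, and let $0=t_0<t_1<\cdots$ be the return times of $z\in A$ to $A$. Fix $n>2L$ and put
\[
Q(z)=\sum_U\exp\Big(\max_{[U]}S_{t_n}f\Big),
\]
where $U$ runs over the $z$-charged blocks on $[0,t_n)$. The function $\log Q$ is $\kappa_A$-integrable because $t_n$ is.

For each $0\le j<k$ choose a $z$-charged block on $[t_{jn},t_{(j+1)n})$, and concatenate these blocks. Repair each junction by rewriting the symbols in $[t_{jn}-L,t_{jn}+L]$ according to Lemma~\ref{lem:glue}, and extend the result to a point of $\piinv(y)$. At most $|\A|^{(2L+1)k}$ choices lead to the same block on $[0,t_{kn})$. On each of the $k$ intervals, the ergodic sum of the new point is within $\sup_NV_N(f)+4L\|f\|$ of the maximum over the cylinder of the chosen block. Hence
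\[
\log\Lambda_{t_{kn}}(y)\ge\sum_{j<k}\big(\log Q(\theta_A^{jn}z)-C\big),
\]
where $C$ does not depend on $n$ or $k$. Divide by $k$ and let $k\to\infty$. We have $t_{kn}/k\to n/\kappa(A)$. By Theorem~\ref{thm:lw}, the limit of the ergodic averages of $\log Q$ under $\theta_A^n$ is almost everywhere at most $nP/\kappa(A)+C$. So the same bound holds for $\int\log Q\,d\kappa_A$. By Jensen's inequality $H_z(x_{[0,t_n)})+\int S_{t_n}f\,d\mu_z\le\log Q(z)$, and therefore
\begin{equation}\label{eq:upper}
\int\Big(H_z(x_{[0,t_n)})+\int S_{t_n}f\,d\mu_z\Big)d\kappa_A\le\frac{nP}{\kappa(A)}+C .
\end{equation}

Now let $\varphi(z)=H_z(x_0|x_{<0})+\int f\,d\mu_z$. Since $\mu$ is a relative equilibrium state, \eqref{eq:tail} gives $\int\varphi\,d\kappa=P$. By the chain rule and Kac's formula,
\[
\int\Big(H_z(x_{[0,t_n)}|x_{<0})+\int S_{t_n}f\,d\mu_z\Big)d\kappa_A=\int\sum_{t<t_n}\varphi(\theta^tz)\,d\kappa_A=\frac{nP}{\kappa(A)} .
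\]
Subtracting this from \eqref{eq:upper} gives $\int i_{t_n}\,d\kappa_A\le C$. By monotone convergence, $i_\infty$ is finite almost everywhere on $A$. Finally,
\[
i_t(z)\le\log|\A|+I_z(x_{<0};x_{[1,t)})\le\log|\A|+i_{t-1}(\theta z).
\]
Since almost every forward orbit enters $A$, the function $i_\infty$ is finite almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
The assertion about $k(\mu)$ is contained in Theorem~\ref{thm:main}. Put $\Delta_n(z)=\sup_tI_z(x_{<-n};x_{[0,t)})$. For $t>k$ the chain rule gives
\begin{align*}
I_z(x_{<-n};x_{[0,t)})&\le I_z(x_{<-n};x_{[0,k)})+I_z(x_{<0};x_{[k,t)}\,|\,x_{[0,k)})\\
&\le I_z(x_{<-n};x_{[0,k)})+i_\infty(z)-i_k(z).
\end{align*}
For fixed $k$, the first term on the right is nonincreasing in $n$. Its integral is $H(x_{[0,k)}|\ZZ)-H(x_{[0,k)}|x_{<-n},\ZZ)$, which tends to $0$ by \eqref{eq:tail}. So this term tends to $0$ almost everywhere. Letting $n\to\infty$ and then $k\to\infty$, and using Lemma~\ref{lem:info}, we see that $\Delta_n\to0$ almost everywhere.

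For $N>n$ we have $I_z(x_{<0};x_{[n,N)})\le\Delta_n(\theta^nz)$. By Pinsker's inequality, the total variation distance between the $\mu_z$-laws of $x_{[n,N)}$ with and without conditioning on $x_{<0}$ has mean at most $\sqrt{\Delta_n(\theta^nz)}$. The integral in Theorem~\ref{thm:vwb} is therefore at most
\[
\frac nN+\int\min\big(1,\sqrt{\Delta_n}\big)\,d\kappa .
\]
Let $N\to\infty$ and then $n\to\infty$. Theorem~\ref{thm:vwb} now gives the splitting. The entropy of the Bernoulli factor is $h(x|\ZZ)=h(\mu)-h(\nu)$.
\end{proof}

We can now answer the question of \cite{yoo3}. We use the decomposition theorem proved there: a factor code on an irreducible SFT can be written as $\pi_2\circ\pi_1$, where $\pi_1$ has class degree one and $\pi_2$ is finite-to-one. For H\"older $f$, the uniqueness below and its proof are also due to Yoo.

\begin{cor}\label{cor:markov}
Let $(X,Y,\pi)$ be a factor triple with $X$ mixing. Let $\nu$ be the equilibrium state of a H\"older function $\psi$ on $Y$; for example, $\nu$ may be a fully supported Markov measure on an SFT $Y$. If $f$ has bounded distortion, then its relative equilibrium state over $\nu$ is unique and Bernoulli.
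\end{cor}

\begin{proof}
Write $\pi=\pi_2\circ\pi_1$ as above, with $\pi_1\colon X\to\tilde Y$. Let $\pi_3\colon X'\to\tilde Y$ be the minimal right-resolving presentation of the mixing sofic shift $\tilde Y$ \cite{lm}. It is irreducible and has a synchronizing word $U$. Since $\tilde Y$ contains blocks $UU'U$ with $U'$ of every large length, the terminal vertex of $U$ lies on loops of every large length. Thus $X'$ is a mixing SFT.

Invariant measures lift through factor codes, and finite-to-one codes preserve their entropy. So every lift of $\nu$ to $X'$ is an equilibrium state of the H\"older function $\psi\circ\pi_2\circ\pi_3$. There is only one such state, and it is fully supported and Bernoulli \cite{bowenbook}. Hence $\nu$ has only one lift $\tilde\nu$ to $\tilde Y$. This lift is fully supported, and it is Bernoulli by Ornstein's theorem on factors \cite{orn}.

The invariant measures on $X$ over $\nu$ are therefore exactly those over $\tilde\nu$. Apply Theorem~\ref{thm:main} to $(X,\tilde Y,\pi_1)$, which has class degree one. There is a single relative equilibrium state, and its Pinsker factor relative to $\tilde Y$ is $(\tilde Y,\tilde\nu)$ itself. By Theorem~\ref{thm:bern}, the state is isomorphic to the product of $\tilde\nu$ with a Bernoulli shift.
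\end{proof}

Mixing is necessary here, since an irreducible SFT of period greater than one carries no Bernoulli measure.

\section{Open Questions}

Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} agree to leading order, but they leave a gap in the second term. We do not know for which $\alpha\in(0,1]$ the class degree bound holds for all functions with $V_n(f)\le\log n+\alpha\log\log n+O(1)$.

In the proof of Theorem~\ref{thm:bern}, boundedness of the distortion is needed only for Lemma~\ref{lem:info}. We expect the conclusion to hold without it.

\begin{conj}
If $V_n(f)\le\log n+O(1)$, then every ergodic relative equilibrium state of $f$ is isomorphic over its relative Pinsker factor to the product of that factor with a Bernoulli shift.
\end{conj}

\begin{thebibliography}{99}

\bibitem{aay} M.~Allahbakhshi, J.~Antonioli, and J.~Yoo. Relative equilibrium states and class degree. {\em Ergodic Theory Dynam. Systems}, 39:865--888, 2019.

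\bibitem{aq} M.~Allahbakhshi and A.~Quas. Class degree and relative maximal entropy. {\em Trans. Amer. Math. Soc.}, 365:1347--1368, 2013.

\bibitem{ahq} J.~Antonioli, S.~Hong, and A.~Quas. A multiplicative ergodic theoretic characterization of relative equilibrium states. arXiv:2005.13090.

\bibitem{austin} T.~Austin. Measure concentration and the weak Pinsker property. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 128:1--119, 2018.

\bibitem{berbee} H.~Berbee. Uniqueness of Gibbs measures and absorption probabilities. {\em Ann. Probab.}, 17:1416--1431, 1989.

\bibitem{bowen} R.~Bowen. Some systems with unique equilibrium states. {\em Math. Systems Theory}, 8:193--202, 1974.

\bibitem{bowenbook} R.~Bowen. {\em Equilibrium states and the ergodic theory of Anosov diffeomorphisms}. Lecture Notes in Mathematics 470. Springer, 1975.

\bibitem{bradley} R.~C. Bradley. On the strong mixing and weak Bernoulli conditions. {\em Z. Wahrsch. Verw. Gebiete}, 51:49--54, 1980.

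\bibitem{cf} M.~M. Castro and G.~Froyland. On the cardinality of measures of maximal relative entropy for smooth skew products. arXiv:2510.04475.

\bibitem{gp} D.~Gatzouras and Y.~Peres. Invariant measures of full dimension for some expanding maps. {\em Ergodic Theory Dynam. Systems}, 17:147--167, 1997.

\bibitem{glasner} E.~Glasner. {\em Ergodic theory via joinings}. American Mathematical Society, 2003.

\bibitem{hof} F.~Hofbauer. Examples for the nonuniqueness of the equilibrium state. {\em Trans. Amer. Math. Soc.}, 228:223--241, 1977.

\bibitem{kieffer} J.~C. Kieffer. A simple development of the Thouvenot relative isomorphism theory. {\em Ann. Probab.}, 12:204--211, 1984.

\bibitem{lw} F.~Ledrappier and P.~Walters. A relativised variational principle for continuous transformations. {\em J. London Math. Soc. (2)}, 16:568--576, 1977.

\bibitem{lm} D.~Lind and B.~Marcus. {\em An introduction to symbolic dynamics and coding}. Cambridge University Press, 1995.

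\bibitem{orn} D.~Ornstein. Factors of Bernoulli shifts are Bernoulli shifts. {\em Advances in Math.}, 5:349--364, 1970.

\bibitem{parry} W.~Parry. Intrinsic Markov chains. {\em Trans. Amer. Math. Soc.}, 112:55--66, 1964.

\bibitem{pavlov} R.~Pavlov. On non-uniform specification and uniqueness of the equilibrium state in expansive systems. arXiv:1702.02870.

\bibitem{pqs} K.~Petersen, A.~Quas, and S.~Shin. Measures of maximal relative entropy. {\em Ergodic Theory Dynam. Systems}, 23:207--223, 2003.

\bibitem{thouless} D.~J. Thouless. Long-range order in one-dimensional Ising systems. {\em Phys. Rev.}, 187:732--733, 1969.

\bibitem{th1} J.-P. Thouvenot. Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli. {\em Israel J. Math.}, 21:177--207, 1975.

\bibitem{th2} J.-P. Thouvenot. Remarques sur les syst\`emes dynamiques donn\'es avec plusieurs facteurs. {\em Israel J. Math.}, 21:215--232, 1975.

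\bibitem{wal} P.~Walters. Relative pressure, relative equilibrium states, compensation functions and many-to-one codes between subshifts. {\em Trans. Amer. Math. Soc.}, 296:1--31, 1986.

\bibitem{yoo1} J.~Yoo. Relative equilibrium states and class degree. arXiv:1411.4880.

\bibitem{yoo2} J.~Yoo. Multiplicity of measures under factor codes and class degree joinings. arXiv:1501.01751.

\bibitem{yoo3} J.~Yoo. Decomposition of infinite-to-one factor codes and uniqueness of relative equilibrium states. arXiv:1705.00448.

\end{thebibliography}
\end{document}
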